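\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hbig}{\cH_{\mathrm{big}}}
\newcommand{\Hlrg}{\cH_{\mathrm{lrg}}}
\newcommand{\Hmed}{\cH_{\mathrm{med}}}
\newcommand{\Hsml}{\cH_{\mathrm{sml}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\chi'_\ell}
\DeclareMathOperator{\antirank}{ar}

\begin{document}
\title[The chromatic index of hypergraphs with bounded codegree]{A short solution to a problem of Erd\H{o}s on the chromatic index of hypergraphs with bounded codegree}
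\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s, Kang, Kelly, K\"uhn, Methuku and Osthus proved that an $n$-vertex hypergraph with maximum degree at most $(1-\eps)tn$ and maximum codegree at most $t$ has list chromatic index at most $tn$ when $n$ is large, and that equality comes only from $t$-fold projective planes. We give a short proof of this theorem, including the equality case and the accompanying stability result. A second moment count replaces their reordering of the large edges. The Tutte--Berge formula and one weighted double count replace both their analysis of the extremal case and their characterisation of intersecting hypergraphs.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How many colours can a graph need if it is built from cliques that overlap only slightly? The best known instance of this question is the Erd\H{o}s--Faber--Lov\'asz conjecture: a union of $n$ cliques of order $n$, no two of which share more than one vertex, is $n$-colourable. Kahn~\cite{Kahn92} proved it asymptotically, and Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{EFL} proved it for all large $n$. In a second paper~\cite{KKKMO}, the same five authors treated larger overlaps. The purpose of the present paper is to give a simpler proof of the main result of~\cite{KKKMO}, which is Theorem~\ref{thm:main} below.

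\subsection{The question of Erd\H{o}s}
The starting point is the following problem from 1977.

\begin{question}[Erd\H{o}s~\cite{Erdos}]\label{q:erdos}
Suppose that each of the cliques $G_1,\dots,G_n$ has order at most $n$, and that no two of them have more than $t$ common vertices. How large can $\chi(G_1\cup\dots\cup G_n)$ be?
\end{question}

It is shown in~\cite{KKKMO} that for $t\ge2$ and large $n$ the answer is at most $tn$, and that for each $t$ this value is attained for infinitely many $n$.

\subsection{The dual setting}
In this paper the edges of a hypergraph $\cH$ are non-empty sets of vertices, and they may be repeated. The \emph{degree} of a vertex and the \emph{codegree} of a pair of distinct vertices count the edges containing them. Their maxima are denoted by $\Delta(\cH)$ and $\Delta_2(\cH)$. The \emph{line graph} $L(\cH)$ has the edges of $\cH$ as its vertices, two of them being adjacent when they meet. The \emph{list chromatic index} $\ch(\cH)$ is the list chromatic number of $L(\cH)$. That is, it is the least $q$ such that, whenever each edge $e$ is given a list $C(e)$ of $q$ colours, the edges can be coloured from their lists with different colours on any two edges that meet.

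Given cliques as in Question~\ref{q:erdos}, form a hypergraph $\cH$ on $\{1,\dots,n\}$ with an edge $\{i: x\in V(G_i)\}$ for each vertex $x$ of their union. This union is then $L(\cH)$, and we have $\Delta(\cH)\le n$ and $\Delta_2(\cH)\le t$.

A \emph{projective plane of order $k$} is a hypergraph on $k^2+k+1$ vertices in which all edge sizes and all degrees equal $k+1$, and any two edges share exactly one vertex. Taking each of its edges $t$ times gives a \emph{$t$-fold projective plane}. With $n=k^2+k+1$, this hypergraph has $tn$ pairwise intersecting edges, so its list chromatic index is $tn$. All its codegrees equal $t$, and its degrees are at most $n$ when $t\le k$.

\subsection{Results}
We prove the following theorem. Taking $\eps=1/2$ gives the bound $tn$ in Question~\ref{q:erdos} for $t\ge2$ and large $n$.

\begin{theorem}[{\cite[Theorem~1.3]{KKKMO}}]\label{thm:main}
Given $\eps>0$, there is an $n_0$ with the following property. Let $n\ge n_0$ and $t\ge1$ be integers, and let $\cH$ be a hypergraph on $n$ vertices with $\Delta(\cH)\le(1-\eps)tn$ and $\Delta_2(\cH)\le t$. Then $\ch(\cH)\le tn$. Equality holds exactly when the edges of size at least two form a $t$-fold projective plane of order $k$, where $n=k^2+k+1$.
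\end{theorem}

In~\cite{KKKMO} the condition for equality is that $\cH$ itself is a $t$-fold projective plane. The two formulations agree when there are no edges of size one. Such edges do have to be disregarded, since adding one to a large $t$-fold projective plane affects neither the hypotheses nor $\ch$.

A few more lines give the stability theorem as well.

\begin{theorem}[{\cite[Theorem~1.5]{KKKMO}}]\label{thm:stab}
Given $\delta>0$, there are $n_0$ and $\sigma>0$ with the following property. Let $n\ge n_0$ and $t\ge1$ be integers, and let $\cH$ be a hypergraph on $n$ vertices with $\Delta(\cH)\le(1-\delta)tn$ and $\Delta_2(\cH)\le t$. If at most $(1-\delta)tn$ edges have size $(1\pm\delta)\sqrt n$, then $\ch(\cH)\le(1-\sigma)tn$.
\end{theorem}

Much of the framework is inherited. Splitting the edges into three size ranges goes back to Kahn~\cite{Kahn92}. Reserving colours for the middle range, treating edges of nearly equal size by local sparsity, and considering matchings in the complement of the line graph are all taken from~\cite{EFL,KKKMO}. Local sparsity was applied to linear hypergraphs earlier by Faber and Harris~\cite{FH}. As in~\cite{KKKMO}, we quote a theorem of Kahn, a theorem of Molloy and Reed, and a lemma of Erd\H{o}s, Rubin and Taylor. Beyond these we need only the Tutte--Berge formula and Hoeffding's inequality. No result of~\cite{EFL,KKKMO} is assumed.

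The simplification lies in the combinatorial part of the proof.
\begin{itemize}
\item The Reordering Lemma, and the two ordering lemmas obtained by iterating it \cite[Section~4]{KKKMO}, are replaced by a single counting inequality, Lemma~\ref{lem:moment}.
\item The case analysis for edges of size close to $\sqrt n$ \cite[Section~5]{KKKMO} and the extension of the de Bruijn--Erd\H{o}s theorem~\cite{dBE} in \cite[Section~7]{KKKMO} are replaced by one argument, which proves Lemma~\ref{lem:extremal}. That extension is of independent interest, but we neither need nor reprove it.
\item One reduction, Lemma~\ref{lem:reduction}, yields both theorems, so the extremal and non-extremal cases no longer need separate treatments of the smaller edges.
\end{itemize}
Lemma~\ref{lem:extremal} also covers a wider range than its counterpart in~\cite{KKKMO}: it applies once $n\ge200$ and all edges have size at least $0.9\sqrt n$. For earlier results on linear hypergraphs whose edges have size at least $\sqrt n$, see~\cite{SA,BFH}.

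\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:large} contains the second moment count, and Section~\ref{sec:extremal} settles the extremal case. Theorems~\ref{thm:main} and~\ref{thm:stab} are deduced in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

We identify a hypergraph with its multiset of edges, so $|\cH|$ is the number of edges. Subhypergraphs keep the whole vertex set. We write $d_\cH(v)$ and $d_\cH(u,v)$ for degrees and codegrees, $N_\cH(e)$ for the neighbourhood of $e$ in $L(\cH)$, and $\antirank(\cH)$ for the smallest size of an edge. The expression $x=(1\pm\delta)y$ means $|x-y|\le\delta y$. A hypothesis $a\ll b$ requires $a$ to be sufficiently small as a function of $b$. Throughout, $n$, $t$, $r$, $r_0$ and $r_1$ are positive integers, and no constant depends on $t$.

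If $\cH$ has $n$ vertices and $\Delta_2(\cH)\le t$, then $\sum_{e\ni v}(|e|-1)\le t(n-1)$ for every vertex $v$. Consequently
\begin{equation}\label{eq:degree}
\Delta(\cH)\le\frac{tn}{s-1}\qquad\text{if $\antirank(\cH)\ge s>1$,}
\end{equation}
and, summing over $v$,
\begin{equation}\label{eq:volume}
\sum_{e\in\cH}|e|(|e|-1)\le tn(n-1).
\end{equation}

\section{Proof overview}\label{sec:overview}

Suppose first that all edges are larger than some large constant. An edge that meets fewer than $(1-\mu)tn$ others, where $\mu$ is small, can be removed and coloured last. Repeating this leaves a subhypergraph $\cK$ whose line graph has minimum degree at least $(1-\mu)tn$.

Let $\rho$ be the mean edge size of $\cK$. A second moment count shows that $|\cK|\rho^2\ge(1-o(1))tn^2$, whereas \eqref{eq:volume} gives $\sum_{e\in\cK}|e|^2\le(1+o(1))tn^2$. So the edge sizes have small variance. The same count shows that the edges whose size is far from $\rho$ need only $o(tn)$ colours. Now there are two possibilities. If $\rho$ is noticeably smaller than $\sqrt n$, then the remaining edges have a locally sparse line graph, and $(1-\mu)tn$ colours suffice for $\cK$. Otherwise every edge of $\cK$ has size at least $0.9\sqrt n$.

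In the second case, suppose that $\ch(\cK)\ge tn$. The Tutte--Berge formula gives disjoint sets of edges $A$ and $B$ with $|A|+\frac23|B|\ge tn$, such that each edge of $A$ meets every edge of $A\cup B$. The classical weighted proof of the de Bruijn--Erd\H{o}s theorem can be run on $A$ while keeping track of $B$. Since $0.9^2>2/3$, it forces $B$ to be empty and $A$ to be a $t$-fold projective plane.

Finally, the edges of bounded size are added by two applications of Kahn's theorem, one of them using a small reserved set of colours. The only large edges that ever take a reserved colour have size at least $0.9\sqrt n$, and an edge of bounded size meets just $O(t\sqrt n)$ of these.

\section{Counting large edges}\label{sec:large}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:structure}
Let $0<1/r\ll\mu\ll\delta\ll1$. Let $\cK$ be a non-empty hypergraph on $n$ vertices with $\Delta_2(\cK)\le t$ and $\antirank(\cK)>r$, in which $|N_\cK(e)|\ge(1-\mu)tn$ for every edge $e$. Let $\rho$ be its mean edge size, and let $\cW$ consist of its edges of size $(1\pm\delta)\rho$. Then
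\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\ch(\cK\setminus\cW)\le\delta tn$,
\item\label{P2} $\Delta(\cW)\le(1+2\delta)tn/\rho$, and
\item\label{P3} if $\rho\ge\sqrt n/2$, then $\antirank(\cK)\ge(1-4\delta)\rho$.
\end{enumerate}
\end{lemma}

\subsection{A second moment inequality}
The next lemma and its corollary are in the spirit of Wilf's eigenvalue bound for the chromatic number~\cite{Wilf}, applied to the line graph.

\begin{lemma}\label{lem:moment}
Let $\cH$ be a non-empty hypergraph with $\Delta_2(\cH)\le t$ and mean edge size $\rho$. If every edge meets at least $D$ edges, itself included, then
\[
D\le\Delta(\cH)+\rho\sqrt{t|\cH|}.
\]
\end{lemma}

\begin{proof}
Write $d=d_\cH$ and $\Delta=\Delta(\cH)$, and assume that $D>\Delta$. Put $s(e)=\sum_{v\in e}d(v)$, so that $s(e)\ge D$ for every edge $e$. Let
\[
S=\sum_e s(e)=\sum_v d(v)^2.
\]
Expanding $s(e)^2$ as a sum over ordered pairs of vertices of $e$ gives
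\[
DS\le\sum_e s(e)^2=\sum_v d(v)^3+\sum_{u\ne v}d(u,v)\,d(u)\,d(v)\le\Delta S+t\Big(\sum_v d(v)\Big)^2 .
\]
Here $\sum_v d(v)=\rho|\cH|$ and $S\ge D|\cH|$. Hence $(D-\Delta)^2|\cH|\le(D-\Delta)S\le t\rho^2|\cH|^2$, as required.
\end{proof}

\begin{corollary}\label{cor:greedy}
If $\Delta_2(\cH)\le t$, then $\ch(\cH)\le\Delta(\cH)+\big(t\sum_{e\in\cH}|e|^2\big)^{1/2}$.
\end{corollary}

\begin{proof}
We may assume that $D=\ch(\cH)\ge1$. Take a minimal $\cH'\subseteq\cH$ with $\ch(\cH')=D$. Each edge of $\cH'$ has at least $D-1$ neighbours in $\cH'$, as otherwise it could be coloured last from a list of size $D-1$. Apply Lemma~\ref{lem:moment} to $\cH'$, noting that its mean edge size $\rho$ satisfies $\rho^2|\cH'|\le\sum_{e\in\cH'}|e|^2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}
By \eqref{eq:degree} we have $\Delta(\cK)\le tn/r\le\mu tn$. So Lemma~\ref{lem:moment} gives
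\[
|\cK|\rho^2\ge(1-2\mu)^2tn^2\ge(1-4\mu)tn^2.
\]
On the other hand, \eqref{eq:volume} gives $\sum_{e\in\cK}|e|^2\le tn^2+n\Delta(\cK)\le(1+\mu)tn^2$. Subtracting, we obtain
\[
\sum_{e\in\cK}(|e|-\rho)^2=\sum_{e\in\cK}|e|^2-|\cK|\rho^2\le5\mu tn^2 .
\]
If $e\in\cK\setminus\cW$, then both $\rho$ and $|e|$ are at most $\frac2\delta\big||e|-\rho\big|$. Therefore
\begin{equation}\label{eq:atypical}
\sum_{e\in\cK\setminus\cW}\max\{|e|,\rho\}^2\le\frac{20\mu}{\delta^2}\,tn^2\le\frac{\delta^2}{4}\,tn^2 .
\end{equation}
Corollary~\ref{cor:greedy} now yields $\ch(\cK\setminus\cW)\le\mu tn+\delta tn/2$, which proves~\ref{P1}.

Since $\rho>r$, we have $(1-\delta)\rho-1\ge\rho/(1+2\delta)$. So \ref{P2} follows from \eqref{eq:degree}.

Finally, if $\rho\ge\sqrt n/2$, then \eqref{eq:atypical} gives $|\cK\setminus\cW|\le\delta^2tn$. Each $e\in\cK$ therefore meets at least $(1-2\delta)tn$ edges of $\cW$. It meets at most $|e|\Delta(\cW)$ of them, so \ref{P2} gives $|e|\ge\frac{1-2\delta}{1+2\delta}\rho\ge(1-4\delta)\rho$. This proves~\ref{P3}.\qed

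\section{The extremal case}\label{sec:extremal}

Here we prove Theorem~\ref{thm:main} when all edges have size at least $0.9\sqrt n$.

\begin{lemma}\label{lem:extremal}
Let $n\ge200$, and let $\cH$ be a hypergraph on $n$ vertices with $\Delta_2(\cH)\le t$ and $\antirank(\cH)\ge0.9\sqrt n$. If $\ch(\cH)\ge tn$, then $\cH$ is a $t$-fold projective plane.
\end{lemma}

We use two classical facts. Write $\nu(F)$ for the size of a largest matching in a graph $F$.
\begin{itemize}
\item (Erd\H{o}s, Rubin and Taylor~\cite{ERT}.) The complete $q$-partite graph with all parts of size two has list chromatic number $q$.
\item (The Tutte--Berge formula~\cite{Berge}.) Every graph $F$ has a vertex set $X$ such that $\nu(F)=|X|+\sum_Q\lfloor|Q|/2\rfloor$, where $Q$ runs over the vertex sets of the components of $F-X$.
\end{itemize}
The following consequence is close to Gallai's use of matchings in the study of critical graphs with few vertices~\cite{Gallai}.

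\begin{proposition}\label{prop:AB}
Every hypergraph $\cH$ has disjoint sets of edges $A$ and $B$ such that each edge of $A$ meets every edge of $A\cup B$, and $|A|+\frac23|B|\ge\ch(\cH)$.
\end{proposition}

\begin{proof}
Let $F$ be the complement of $L(\cH)$. A largest matching of $F$ partitions $L(\cH)$ into $|\cH|-\nu(F)$ independent sets of size at most two. So the two facts above give a set $X\subseteq\cH$ with
\[
\ch(\cH)\le|\cH|-\nu(F)=\sum_Q\lceil|Q|/2\rceil,
\]
where $Q$ runs over the components of $F-X$. Let $A$ be the set of isolated vertices of $F-X$, and let $B$ be the set of its other vertices. It remains to observe that $\lceil|Q|/2\rceil\le\frac23|Q|$ whenever $|Q|\ge2$.
\end{proof}

The weighting in the next proof is that of Motzkin's argument~\cite{Motzkin} for the de Bruijn--Erd\H{o}s theorem. Versions of it appear in~\cite{KS} and, for intersecting hypergraphs, in \cite[Section~7]{KKKMO}. The point here is that it tolerates the edges of $B$, which need not meet one another.

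\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Take $A$ and $B$ from Proposition~\ref{prop:AB}, so that
\begin{equation}\label{eq:AB}
|A|+\tfrac23|B|\ge tn.
\end{equation}
Write $d=d_{A\cup B}$. By \eqref{eq:degree} and $n\ge200$, every vertex $v$ has $d(v)\le tn/10$.

Let $e\in A$ and $v\notin e$. Since $e$ meets every edge of $A\cup B$, we have
\begin{equation}\label{eq:pencil}
d(v)\le\sum_{f\in A\cup B:\,v\in f}|e\cap f|=\sum_{x\in e}d(v,x)\le t|e|.
\end{equation}
Hence $\frac{|e|}{n-|e|}\ge\frac{d(v)}{tn-d(v)}$. Summing over all such pairs $(e,v)$, we get
\begin{equation}\label{eq:motzkin}
\sum_v d_A(v)=\sum_{e\in A}|e|\ \ge\ \sum_{e\in A}\sum_{v\notin e}\frac{|e|}{n-|e|}\ \ge\ \sum_v\frac{(|A|-d_A(v))\,d(v)}{tn-d(v)}.
\end{equation}
As $d=d_A+d_B$, we have $d_A(v)(tn-d(v))-(|A|-d_A(v))d(v)=(tn-|A|)d_A(v)-|A|d_B(v)$. So the inequality between the two ends of \eqref{eq:motzkin} can be rewritten as
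\begin{equation}\label{eq:key}
|A|\sum_v\frac{d_B(v)}{tn-d(v)}\ \le\ (tn-|A|)\sum_v\frac{d_A(v)}{tn-d(v)}.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The set $B$ is empty.}
Suppose not. Each $f\in B$ satisfies $|f|(|f|-1)\ge0.81n-0.9\sqrt n>\frac23(n-1)$. So \eqref{eq:volume} and \eqref{eq:AB} give
\[
\sum_{e\in A}|e|(|e|-1)<\big(tn-\tfrac23|B|\big)(n-1)\le|A|(n-1).
\]
Thus $A\ne\varnothing$, and the mean of $(|e|-1)^2$ over $A$ is less than $n$. It follows that
\[
\sum_v d_A(v)=\sum_{e\in A}|e|\le|A|(\sqrt n+1)\le1.1|A|\sqrt n .
\]
We also have $\sum_v d_B(v)\ge0.9|B|\sqrt n$ and $tn-|A|\le\frac23|B|$, and all denominators in \eqref{eq:key} lie between $0.9tn$ and $tn$. Therefore
\[
|A|\cdot\frac{0.9|B|\sqrt n}{tn}\le\frac23|B|\cdot\frac{1.1|A|\sqrt n}{0.9tn}.
\]
This is false, because $0.81>\frac23\cdot1.1$.

\medskip\noindent\textbf{Step 2.} \emph{The hypergraph $A$ is a $t$-fold projective plane.}
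By Step~1 and \eqref{eq:AB} we have $|A|\ge tn$, and the left side of \eqref{eq:key} is zero. So $|A|=tn$, and both inequalities in \eqref{eq:motzkin} are equalities. The first of them shows that no edge of $A$ contains all the vertices. The second shows that \eqref{eq:pencil} is always tight. In other words, whenever $e\in A$ and $v\notin e$,
\begin{enumerate}[(a)]
\item $d(v)=t|e|$,
\item every $f\in A$ containing $v$ has $|e\cap f|=1$, and
\item $d(v,x)=t$ for all $x\in e$.
\end{enumerate}
By (a), the edges of $A$ have size at most $n/10$. Any two of them therefore miss a common vertex, so by (a) again they all have the same size, say $k+1\ge2$. Every vertex $v$ is missed by some edge of $A$, since $d(v)<|A|$. Hence $d(v)=t(k+1)$ for all $v$.

Let $v$ and $x$ be distinct vertices. As $d(x)>t\ge d(v,x)$, some edge of $A$ contains $x$ but not $v$. So (c) gives $d(v,x)=t$. By (b), two edges of $A$ either coincide as sets or share exactly one vertex. Thus the $t$ edges through any pair of vertices are copies of one set, and every edge of $A$ has multiplicity exactly $t$. Counting the pairs through one vertex gives $n-1=k(k+1)$, which completes Step~2.

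\medskip
Since $A$ already covers every pair of vertices $t$ times and $\cH$ has no edge of size one, $\cH=A$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}}\label{sec:proofs}

\subsection{Probabilistic colouring tools}
We quote two standard theorems, both also used in~\cite{KKKMO}.

\begin{theorem}[Kahn~\cite{Kahn96}]\label{thm:kahn}
For all $k\in\mathbb N$ and $\eta>0$ there is a $\beta>0$ such that $\ch(\cH)\le(1+\eta)D$ whenever all edges of $\cH$ have size at most $k$, $\Delta(\cH)\le D$ and $\Delta_2(\cH)\le\beta D$.
\end{theorem}

\begin{theorem}[Molloy and Reed~\cite{MR}; see {\cite[Theorem~1.6]{BPP}} for lists]\label{thm:sparse}
For every $\alpha\in(0,1)$ there is a $c>0$ such that the following holds for all sufficiently large integers $\Lambda$. If a graph has maximum degree at most $\Lambda$ and each of its neighbourhoods spans at most $(1-\alpha)\binom\Lambda2$ edges, then its list chromatic number is at most $(1-c)\Lambda$.
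\end{theorem}

(In~\cite{BPP} the maximum degree equals $\Lambda$, which can be arranged by adding a disjoint star.) We also need to set colours aside.

\begin{proposition}\label{prop:reserve}
Let $0<1/n\ll p\le1/2$. Suppose that $|\cH|\le tn^2$ and that each $e\in\cH$ has a list $C(e)$ of at least $tn/2$ colours. Then there is a set $R$ of colours with $p|C(e)|\le|C(e)\cap R|\le2p|C(e)|$ for all $e\in\cH$.
\end{proposition}

\begin{proof}
Put each colour into $R$ independently with probability $3p/2$. By Hoeffding's inequality, a given edge fails the requirement with probability at most $2\exp(-p^2tn/4)$. There are at most $(tn)^2$ edges and $tn\ge n$ is large, so with positive probability none fails.
\end{proof}

\subsection{Colouring large edges}
We now turn Lemma~\ref{lem:structure} into a dichotomy.

\begin{lemma}\label{lem:core}
Let $0<1/n,1/r\ll\mu\ll\zeta\le1/10$. Let $\cK$ be a hypergraph on $n$ vertices with $\Delta_2(\cK)\le t$ and $\antirank(\cK)>r$, in which $|N_\cK(e)|\ge(1-\mu)tn$ for every edge $e$. Then $\ch(\cK)\le(1-\mu)tn$ or $\antirank(\cK)\ge(1-\zeta)\sqrt n$.
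\end{lemma}

\begin{proof}
We may assume that $\cK$ is non-empty. Choose $\delta$ with $\mu\ll\delta\ll\zeta$, and define $\rho$ and $\cW$ as in Lemma~\ref{lem:structure}. If $\rho\ge(1-\zeta/2)\sqrt n$, then \ref{P3} gives the second outcome. So suppose that $\rho<(1-\zeta/2)\sqrt n$.

Let $\Lambda=\lceil(1+4\delta)tn\rceil$ and fix $e\in\cW$. By~\ref{P2},
\begin{equation}\label{eq:Lambda}
|N_\cW(e)|\le\sum_{f\in N_\cW(e)}|e\cap f|\le|e|\,\Delta(\cW)\le(1+\delta)(1+2\delta)tn\le\Lambda .
\end{equation}
Let $f\in N_\cW(e)$. An edge meeting both $e$ and $f$ contains either a vertex of $e\cap f$, or a vertex of $e\setminus f$ together with a vertex of $f\setminus e$. Now $\Delta(\cW)\le tn/r$ by \eqref{eq:degree}, and $|e||f|\le(1+\delta)^2(1-\zeta/2)^2n$. As $|e\cap f|\ge1$, it follows that
\[
|N_\cW(e)\cap N_\cW(f)|\le|e\cap f|\,\Delta(\cW)+t|e||f|\le|e\cap f|\,(1-\zeta/2)tn .
\]
Summing over $f$ and using \eqref{eq:Lambda}, we see that $N_\cW(e)$ spans at most $\frac12(1-\zeta/2)tn\Lambda\le(1-\zeta/2)\binom\Lambda2$ edges of $L(\cW)$. Since $\delta\ll\zeta$, Theorem~\ref{thm:sparse} gives $\ch(\cW)\le(1-5\delta)tn$.

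Now give the edges of $\cK$ arbitrary lists of size $\lfloor(1-\mu)tn\rfloor\ge(1-\delta)tn$. We have $|\cK|\le tn^2$ by \eqref{eq:volume}, so Proposition~\ref{prop:reserve} applies with $p=2\delta$. Every list then has at least $\delta tn$ colours in $R$ and at least $(1-5\delta)tn$ colours outside $R$. Colour $\cK\setminus\cW$ with the former, using~\ref{P1}, and $\cW$ with the latter.
\end{proof}

\subsection{Reduction to the extremal case}
Both theorems will follow from the next lemma.

\begin{lemma}\label{lem:reduction}
Let $0<1/n\ll\mu\ll\zeta,\eps\le1/10$. Let $\cH$ be a hypergraph on $n$ vertices with $\Delta(\cH)\le(1-\eps)tn$ and $\Delta_2(\cH)\le t$, and let $\Hbig$ consist of its edges of size at least $(1-\zeta)\sqrt n$. Then
\[
\ch(\cH)\le\max\big\{\lceil(1-\mu)tn\rceil,\ \ch(\Hbig)\big\}.
\]
\end{lemma}

\begin{proof}
Let $q$ be the right-hand side, and give each edge $e$ a list $C(e)$ of $q$ colours. Since $|\cH|\le n\Delta(\cH)\le tn^2$, Proposition~\ref{prop:reserve} with $p=\mu$ provides a set $R$ such that
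\[
|C(e)\cap R|\ge3\mu tn/4\qquad\text{and}\qquad|C(e)\setminus R|\ge(1-3\mu)tn\qquad\text{for all $e\in\cH$.}
\]
Choose $r_0$ and $r_1$ with $1/n\ll1/r_0\ll1/r_1\ll\mu$. Split $\cH$ into $\Hsml$, $\Hmed$ and $\Hlrg$, consisting of the edges with $|e|\le r_1$, with $r_1<|e|\le r_0$, and with $|e|>r_0$, respectively.

\medskip\noindent\textbf{Step 1.} \emph{Colour $\Hlrg$ so that only edges of $\Hbig$ receive colours from $R$.}
Starting from $\Hlrg$, repeatedly delete an edge that has fewer than $(1-3\mu)tn$ remaining neighbours, until there is no such edge. Let $\cK$ be what is left, and apply Lemma~\ref{lem:core} to it with $r_0$ and $3\mu$ in place of $r$ and $\mu$. If $\ch(\cK)\le(1-3\mu)tn$, colour $\cK$ from the lists $C(e)\setminus R$. Otherwise $\cK\subseteq\Hbig$, and we colour $\cK$ from the full lists $C(e)$. In both cases, restore the deleted edges in reverse order and colour them greedily from the lists $C(e)\setminus R$.

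\medskip\noindent\textbf{Step 2.} \emph{Colour $\Hmed$ from $R$.}
By \eqref{eq:degree} we have $\Delta(\Hbig)\le2t\sqrt n$, so an edge $e\in\Hmed$ meets at most $2r_0t\sqrt n\le\mu tn/4$ edges of $\Hbig$. Hence at least $\mu tn/2$ colours of $C(e)\cap R$ are still available to $e$. Moreover, $\Delta(\Hmed)\le tn/r_1\le\mu tn/4$. Apply Theorem~\ref{thm:kahn} with $k=r_0$, $\eta=1$ and $D=\mu tn/4$. Its codegree condition holds because $t/D=4/(\mu n)$ and $n$ is large.

\medskip\noindent\textbf{Step 3.} \emph{Colour $\Hsml$ avoiding $R$.}
By \eqref{eq:degree}, an edge $e\in\Hsml$ meets at most $r_1tn/r_0\le\mu tn$ edges of $\Hlrg$. The edges of $\Hmed$ use only colours from $R$. So at least $(1-4\mu)tn\ge(1+\eps)(1-\eps)tn$ colours of $C(e)\setminus R$ are still available to $e$. Theorem~\ref{thm:kahn} with $k=r_1$, $\eta=\eps$ and $D=(1-\eps)tn$ completes the colouring, since $t/D\le2/n$.
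\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $\eps\le1/10$. Apply Lemma~\ref{lem:reduction} with $\zeta=1/10$, and note that $\lceil(1-\mu)tn\rceil<tn$.

If $\Hbig$ is not a $t$-fold projective plane, then $\ch(\Hbig)<tn$ by Lemma~\ref{lem:extremal}, and so $\ch(\cH)<tn$. If it is one, then $\ch(\Hbig)=tn$, and so $\ch(\cH)=tn$. In this case $\Hbig$ covers every pair of vertices $t$ times, so all other edges of $\cH$ have size one. Conversely, if the edges of size at least two form a $t$-fold projective plane on the $n$ vertices, then $\ch(\cH)\ge tn$.\qed

\subsection{Proof of Theorem~\ref{thm:stab}}
We may assume that $\delta\le1/10$. Apply Lemma~\ref{lem:reduction} with $\eps=\delta$, $\zeta=\delta^2/8$ and a suitable $\mu\le\zeta$, and put $\sigma=\mu/2$. As $\ch(\Hbig)\le|\Hbig|$, it suffices to show that $|\Hbig|\le(1-\mu)tn$.

Suppose otherwise. Every $e\in\Hbig$ has $|e|(|e|-1)\ge(1-3\zeta)n$. Let $m$ be the number of edges with $|e|>(1+\delta)\sqrt n$. Each of these has $|e|(|e|-1)\ge(1+\delta)n$. So \eqref{eq:volume} gives
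\[
(1-\mu)(1-3\zeta)tn+\delta m\le tn,
\]
and hence $m\le4\zeta tn/\delta=\delta tn/2$. The other edges of $\Hbig$ have size $(1\pm\delta)\sqrt n$, and there are more than $(1-\mu-\delta/2)tn\ge(1-\delta)tn$ of them. This contradicts the hypothesis.\qed

\end{document}
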